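\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\G}{\mathbb G}
\newcommand*{\W}{\mathbb W}
\newcommand*{\F}{\mathbb F}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\Li}{\mathcal L}
\newcommand*{\K}{\mathbb K}
\newcommand*{\Bd}{\mathbb B}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Un}{\mathcal U}
\newcommand*{\Cst}{\ensuremath{\mathrm C^*}}
\newcommand*{\hb}{{\hat\beta}}
\newcommand*{\tj}{\tilde\jmath}
\newcommand*{\rr}{\mathrm r}
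\newcommand*{\id}{\mathrm{id}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\sli}{sl}

\begin{document}
\title[Braided quantum groups without regularity]{Braided quantum groups and their bosonizations without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct braided \Cst-quantum groups over an arbitrary \Cst-quantum group~$\G$. Every manageable braided multiplicative unitary over~$\G$ generates a bialgebra in a monoidal category of \Cst-algebras with weak Yetter--Drinfeld actions. Bosonization is an equivalence between these bialgebras and the \Cst-quantum groups with a projection onto~$\G$. This extends a theorem of Roy for regular~$\G$. If $\G$ is semi-regular, the slices of the braided multiplicative unitary already span a \Cst-algebra~$B$, and the comultiplication is an ordinary morphism $B\to B\boxtimes B$. An example over an adelic $ax+b$ group shows that without semi-regularity the slices need not span an algebra.
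\end{abstract}

\maketitle

\section{Introduction}

A group with an idempotent endomorphism is the semidirect product of the kernel and the image. Radford~\cite{Ra} found the corresponding decomposition of a Hopf algebra~$C$ with a projection. The image is a Hopf algebra~$A$, while the kernel is a Hopf algebra~$B$ in the braided category of Yetter--Drinfeld modules over~$A$. The passage from $A$ and~$B$ back to~$C$ is Majid's \emph{bosonization}~\cite{Ma94,Ma95}.

The analytic version of this theory has been built in stages. The braided tensor product~$\boxtimes$ of Yetter--Drinfeld \Cst-algebras was constructed in \cite{NV,MRW16}. Meyer, Roy and Woronowicz~\cite{MRW17} described the \Cst-quantum groups with a projection onto $\G=(A,\Delta_A)$ by manageable braided multiplicative unitaries $\F\in\Un(\Li\otimes\Li)$ over~$\G$. Von Neumann algebraic counterparts are studied in \cite{KS,DCK}. B\"ucher and Roy~\cite{BR} obtained braided \Cst-bialgebras under regularity assumptions on $\F$ and on the braiding.

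The result closest to ours is due to Roy \cite[Theorem~5.1 and Section~5.2]{Ro}. Put
\[
 B^\circ=\overline{\{(\omega\otimes\id)\F\mid\omega\in\Bd(\Li)_*\}},\qquad
 B=\Cst(B^\circ),\qquad
 \Delta_B(b)=\F(b\otimes1)\F^*.
\]
For \emph{regular}~$\G$, he proved that $B=B^\circ$ is a Yetter--Drinfeld \Cst-algebra, that $\F$ is a multiplier of $\K(\Li)\otimes B$, and that $\Delta_B\in\Mor(B,B\boxtimes B)$ is a comultiplication with cancellation. He also showed that the pairs $(B,\Delta_B)$ classify the \Cst-quantum groups with a projection onto~$\G$.

Regularity enters his proof through Landstad--Vaes theory~\cite{Va}, and it excludes basic examples. The quantum $\mathrm E(2)$ group is semi-regular but not regular~\cite{Ba}. Bicrossed products of Lie groups are semi-regular and often not regular, and some adelic bicrossed products are not even semi-regular~\cite{BSV}.

\medskip

In this article we remove the hypothesis on~$\G$ and examine which parts of the conclusion depend on it. The results are as follows.
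\begin{enumerate}
\item For \emph{every} \Cst-quantum group~$\G$, the \Cst-algebras with weak Yetter--Drinfeld actions form a monoidal category (Theorem~\ref{the:monoidal}). In this category $\Delta_B\colon B\to B\boxtimes B$ is a coassociative arrow with cancellation (Theorem~\ref{the:main}). Bosonization is an equivalence of categories between the pairs $(B,\Delta_B)$ and the \Cst-quantum groups with a projection onto~$\G$ (Theorem~\ref{the:equiv}).
\item For \emph{semi-regular}~$\G$ we have $B=B^\circ$, and the arrows of the category are the ordinary equivariant morphisms. In particular, $\Delta_B\in\Mor(B,B\boxtimes B)$. For regular~$\G$ we recover Roy's theorem.
\item Both thresholds are sharp. Over any quasitriangular locally compact quantum group~$\G$ with bounded counit there is an~$\F$ for which $B^\circ$ is an algebra only if $\G$ is semi-regular, and $\F$ is a multiplier of $\K(\Li)\otimes B$ only if $\G$ is regular (Theorem~\ref{the:sharp}). This applies to the real and the adelic $ax+b$ groups.
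\end{enumerate}
Two questions remain open. We do not know whether the extra assumptions on~$\G$ in~(3) are needed. And for $\G$ not semi-regular, $\Delta_B(B)$ multiplies the crossed product $A\boxtimes(B\boxtimes B)$, but we do not know whether it multiplies $B\boxtimes B$.

Our method is to carry out every construction on the crossed product $A\boxtimes B$ and to return to~$B$ by slicing. The crossed product has a left and a right action of~$\G$, and both satisfy the Podle\'s condition even when the actions on~$B$ do not. The algebraic model is the monoidal equivalence between Yetter--Drinfeld modules and Hopf bimodules~\cite{Sch}. The notion of a weak action comes from Roy and Woronowicz~\cite{RW}, and our use of semi-regularity follows Baaj, Skandalis and Vaes \cite[Section~5]{BSV}.

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:crossed} studies $A\boxtimes B$ and its two actions. In Section~\ref{sec:cat} the fixed points of the right action are used to construct the tensor product. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} contains the examples.

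\section{Preliminaries}
\label{sec:prelim}

Hilbert spaces are separable, and so are \Cst-algebras other than multiplier algebras. A product of subsets of a \Cst-algebra always means the \emph{closed linear span} of the products. We write $\Mor(C,D)$ for the nondegenerate $^*$-homomorphisms $C\to\Mult(D)$, $\Un(C)$ for the unitary multipliers of~$C$, $\K$ for the compact operators, and $\Sigma$, $\sigma$ for the flips of Hilbert spaces and algebras. Leg numbers are attached to sets as well as to operators, so that $\K_1A_2=\K\otimes A$.

For a set~$S$ of operators on a tensor product, $\sli_k(S)$ is the closed linear span of the slices of~$S$ by normal functionals on the $k$th leg, and $\sli_{kl}(S)$ is defined likewise. These spaces do not change if $S$ is multiplied on either side by a unitary, or by a nondegenerate \Cst-algebra, acting only on the sliced legs. We use this constantly.

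\subsection{C*-quantum groups and their representations}

Let $\G=(A,\Delta_A)$ be the \Cst-quantum group generated by a manageable multiplicative unitary~$\W$ on $\Hi\otimes\Hi$, see \cite{Wo,SW}. Thus $A=\sli_1(\W)$ and $\hat A=\sli_2(\W)$ are nondegenerate \Cst-algebras, $\W\in\Un(\hat A\otimes A)$, and $\Delta_A(a)=\W(a\otimes1)\W^*$ satisfies
$\Delta_A(A)A_1=A\otimes A=\Delta_A(A)A_2$.
The dual~$\hat\G$ is generated by $\Sigma\W^*\Sigma$. Haar weights are not needed before Section~\ref{sec:ex}.

We call $\G$ \emph{regular} if $A_2\W\hat A_1=\hat A\otimes A$. We call it \emph{semi-regular} if $\W$ can be chosen with $\K_1\W\K_2\supseteq\K\otimes\K$. In terms of $\mathcal C(\W)=\sli_2(\Sigma\W)$, these conditions say $\mathcal C(\W)=\K$ and $\mathcal C(\W)\supseteq\K$, respectively \cite{BS,Ba}. Both pass to~$\hat\G$.

The unitary antipodes followed by transposition give representations $\bar\pi$ of~$A$ and $\bar{\hat\pi}$ of~$\hat A$ on~$\overline\Hi$, which form an anti-Heisenberg pair. Put $Y=(\bar{\hat\pi}\otimes\id)\W\in\Un(\K(\overline\Hi)\otimes A)$. The following facts can be found in~\cite{RW}. The normal functionals on~$A$ are the same for $\Hi$ and for~$\overline\Hi$, and they do not depend on the choice of~$\W$. The operator $(\id\otimes\bar\pi)Y$ is the transpose of~$\W$. Finally,
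\begin{equation}\label{eq:Y}
 (\id\otimes\Delta_A)Y=Y_{12}Y_{13},\qquad
 (\id\otimes\bar\pi)\Delta_A(a)=Y_{21}^*(1\otimes\bar\pi(a))Y_{21}.
\end{equation}

A representation of~$\G$ on~$\Li$ is a unitary $U\in\Un(\K(\Li)\otimes A)$ with $(\id\otimes\Delta_A)U=U_{12}U_{13}$. For $x\in\Bd(\Li)$, a normal functional~$\omega$ and a set $X\subseteq\Bd(\Li)$ we put
\[
 \beta(x)=U(x\otimes1)U^*,\qquad
 \beta_\omega(x)=(\id\otimes\omega)\beta(x),\qquad
 X^\beta=\sli_2(\beta(X)).
\]
With $\bar\beta=(\id\otimes\bar\pi)\beta$, equation~\eqref{eq:Y} gives
\begin{equation}\label{eq:betabar}
 (\beta\otimes\id)\bar\beta(x)=Y_{32}^*\,\bar\beta(x)_{13}\,Y_{32}.
\end{equation}
A representation $V$ of~$\hat\G$ defines $\hb$, $\hb_\omega$ and $X^\hb$ in the same way.

\subsection{Yetter--Drinfeld Hilbert spaces}

Our conventions are those of \cite[Section~4]{Ro}. A \emph{Yetter--Drinfeld Hilbert space} is a Hilbert space~$\Li$ with representations $U$ of~$\G$ and $V$ of~$\hat\G$ that satisfy the second of the following equations, where $\hat V=\Sigma V^*\Sigma$. The first holds for every representation~$V$.
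\begin{equation}\label{eq:YD}
 \hat V_{23}\W_{12}=\W_{12}\hat V_{13}\hat V_{23},\qquad
 U_{23}\W_{13}\hat V_{12}=\hat V_{12}\W_{13}U_{23}.
\end{equation}
These spaces form a braided monoidal category \cite{MRW16}. The space $\Li\otimes\Li'$ carries $U_{13}U'_{23}$ and $V_{13}V'_{23}$. The braiding is $c=Z\Sigma\colon\Li'\otimes\Li\to\Li\otimes\Li'$, where the unitary~$Z$ is determined by
\begin{equation}\label{eq:Z}
 U_{12}\hat V'^{*}_{23}Z_{13}=\hat V'^{*}_{23}U_{12}
 \qquad\text{on }\Li\otimes\Hi\otimes\Li'.
\end{equation}
For $x\in\Bd(\Li)$ and $x'\in\Bd(\Li')$ let
\[
 j_1(x)=x\otimes1,\qquad j_2(x')=c(x'\otimes1)c^*=Z(1\otimes x')Z^*.
\]
Since $c$ is an intertwiner, $j_1$ and~$j_2$ commute with all $\beta_\omega$ and~$\hb_\omega$. By the hexagon and braid relations, the two bracketings of a threefold tensor product lead to the same embeddings $j_1,j_2,j_3$.

\subsection{Braided multiplicative unitaries and projections}

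A \emph{braided multiplicative unitary} over~$\G$ is a unitary~$\F$ on $\Li\otimes\Li$, for a Yetter--Drinfeld Hilbert space~$\Li$, such that $\F_{12}$ commutes with $U_{13}U_{23}$ and $V_{13}V_{23}$, and
\begin{equation}\label{eq:pentagon}
 \F_{23}\F_{12}\F_{23}^*=(\id\otimes j_1)(\F)\,(\id\otimes j_2)(\F).
\end{equation}
Manageability of~$\F$ is defined in \cite[Definition~3.5]{MRW17}. Our proofs use it only through Theorem~\ref{the:MRW} below.

By \cite[Proposition~2.8]{MRW17}, a \emph{\Cst-quantum group with a projection onto~$\G$} amounts to a \Cst-quantum group $(C,\Delta_C)$, a Hopf $^*$-homomorphism $i\in\Mor(A,C)$, and $\Delta_L\in\Mor(C,A\otimes C)$ with
\begin{equation}\label{eq:proj}
\begin{gathered}
 (\id\otimes\Delta_C)\Delta_L=(\Delta_L\otimes\id)\Delta_C,\qquad
 (\Delta_A\otimes\id)\Delta_L=(\id\otimes\Delta_L)\Delta_L,\\
 \Delta_L\, i=(\id\otimes i)\Delta_A.
\end{gathered}
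\end{equation}
If $\W^C$ generates $(C,\Delta_C)$, then by \cite{MRW12} there are a unique bicharacter $\chi\in\Un(\hat C\otimes A)$ and a unique $\Delta_R\in\Mor(C,C\otimes A)$ with
\begin{equation}\label{eq:chi}
 (\id\otimes\Delta_L)\W^C=\chi_{12}\W^C_{13},\qquad
 (\id\otimes\Delta_R)\W^C=\W^C_{12}\chi_{13}.
\end{equation}
The projection is the bicharacter $(\id\otimes i)\chi$, and
\begin{equation}\label{eq:LR}
 (\Delta_R\otimes\id)\Delta_C=(\id\otimes\Delta_L)\Delta_C.
\end{equation}
A \emph{homomorphism} between two such objects is a Hopf $^*$-homomorphism $\phi\in\Mor(C,C')$ with $\phi\, i=i'$ and $\Delta'_L\phi=(\id\otimes\phi)\Delta_L$.

\begin{theorem}[{\cite[Theorems 3.7--3.10]{MRW17}, see also \cite[Sections 4 and 5.2]{Ro}}]\label{the:MRW}
Let $\F$ be a manageable braided multiplicative unitary over a \Cst-quantum group~$\G$. Then
\[
 \W^C=\W_{13}U_{23}\hat V_{34}^*\F_{24}\hat V_{34}
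 \qquad\text{on }\Hi\otimes\Li\otimes\Hi\otimes\Li
\]
is a manageable multiplicative unitary, and $\mathbb P=\W_{13}U_{23}$ is a projection with image~$\G$ on the \Cst-quantum group that it generates. Up to isomorphism, every \Cst-quantum group with a projection onto~$\G$ arises in this way, for suitable $\W$ and~$\F$.
\end{theorem}

\section{Crossed products by weak actions}
\label{sec:crossed}

Fix a Yetter--Drinfeld Hilbert space~$\Li$. For $a\in A$, $x\in\Bd(\Li)$ and $X\subseteq\Bd(\Li)$ define, on $\Hi\otimes\Li$,
\[
 \iota_A(a)=a\otimes1,\qquad
 \iota(x)=\hat V^*(1\otimes x)\hat V=\sigma\hb(x),\qquad
 A\boxtimes X=A_1\,\iota(X).
\]
For all $y\in\Bd(\Hi\otimes\Li)$ put
\[
 \Delta_L(y)=\W_{12}\hat V_{23}^*\,y_{13}\,\hat V_{23}\W_{12}^*,\qquad
 \Delta_R(y)=\W_{13}U_{23}\,y_{12}\,U_{23}^*\W_{13}^*.
\]
These operators act on $\Hi\otimes\Hi\otimes\Li$ and $\Hi\otimes\Li\otimes\Hi$, respectively. By~\eqref{eq:YD},
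\begin{equation}\label{eq:gens}
\begin{aligned}
 \Delta_L(\iota_A(a))&=\Delta_A(a)_{12},&\qquad \Delta_L(\iota(x))&=\iota(x)_{23},\\
 \Delta_R(\iota_A(a))&=\Delta_A(a)_{13},&\qquad \Delta_R(\iota(x))&=(\iota\otimes\id)\beta(x).
\end{aligned}
\end{equation}
For $S\subseteq\Bd(\Hi\otimes\Li)$ write $S^\rr=\sli_3(\Delta_R(S))$. The definitions of $\Delta_L$ and~$\Delta_R$ give
\begin{align}
 \iota((\omega\otimes\id)y)&=(\omega\otimes\id\otimes\id)(\W_{12}^*\Delta_L(y)\W_{12}),\label{eq:sliceL}\\
 \sli_1(S)^\beta&=\sli_{13}(U_{23}S_{12}U_{23}^*)=\sli_1(S^\rr).\label{eq:sliceR}
\end{align}

\begin{definition}\label{def:weak}
A \emph{weak Yetter--Drinfeld \Cst-algebra} is a nondegenerate \Cst-subalgebra $B\subseteq\Bd(\Li)$ such that $B^\beta=B^\hb$ and this space generates~$B$ as a \Cst-algebra. We call $B^\circ=B^\beta=B^\hb$ the \emph{core} of~$B$.
\end{definition}

So $\beta$ and $\hb$ are weak actions in the sense of~\cite{RW}, and they have the same range. The first lemma is the basic computation for such actions, compare~\cite{RW}.

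\begin{lemma}\label{lem:basic}
For every $X\subseteq\Bd(\Li)$,
\[
 \sli_1(A\boxtimes X)=X^\hb,\qquad
 A_1\iota(X^\hb)=A_1\iota(X)A_1=\iota(X^\hb)A_1,\qquad
 (X^\hb)^\hb=X^\hb.
\]
If $X^\hb=X$, then $(SX)^\hb=(S^\hb X)^\hb$ for all $S\subseteq\Bd(\Li)$. The last two assertions also hold for~$\beta$.
\end{lemma}

\begin{proof}
The first equation is clear. By \eqref{eq:sliceL}, and since $\W$ is a multiplier of $\K\otimes A$,
\[
 A_1\iota(X^\hb)=\sli_1\bigl(\K_1A_2\W_{12}^*\,\iota(X)_{23}\W_{12}\bigr)
 =\sli_1\bigl(A_2\,\iota(X)_{23}\W_{12}\bigr)=A_1\iota(X)A_1.
\]
The computation of $\iota(X^\hb)A_1$ is symmetric, and slicing gives $(X^\hb)^\hb=X^\hb$. If $X^\hb=X$, then $A_1\iota(S^\hb X)=A_1\iota(S)A_1\iota(X)=A_1\iota(SX)A_1$, and we slice once more. Only the representation~$V$ has been used, so the same argument applies to~$U$ with $\hat\G$ in place of~$\G$.
\end{proof}

The next lemma applies the Landstad--Vaes construction \cite{Va,RW} to the right action. It requires no continuity.

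\begin{lemma}\label{lem:fixed}
For every $S\subseteq\Bd(\Hi\otimes\Li)$ there is a closed subspace $D\subseteq\Bd(\Hi\otimes\Li)$ with
\[
 A_1S^\rr A_1=A_1DA_1,\qquad \Delta_R(d)=d\otimes1\quad\text{for }d\in D.
\]
If $S\subseteq\Bd(\Hi)\otimes1$, then $D\subseteq\Bd(\Hi)\otimes1$.
\end{lemma}

\begin{proof}
In this proof $\Hi\otimes\Li$ counts as a single leg, on which $A$ acts through~$\iota_A$. Put $\bar\Delta_R=(\id\otimes\bar\pi)\Delta_R$ and $\psi(y)=Y_{21}\bar\Delta_R(y)Y_{21}^*$. By \eqref{eq:Y} and~\eqref{eq:gens}, $(\Delta_R\otimes\id)(Y_{21})=Y_{31}Y_{32}$. The map~$\Delta_R$ is implemented by a representation of~$\G$, namely the tensor product of $\W$ and~$U$, so it satisfies~\eqref{eq:betabar}. Hence
\[
 (\Delta_R\otimes\id)\psi(y)=Y_{31}Y_{32}\cdot Y_{32}^*\bar\Delta_R(y)_{13}Y_{32}\cdot Y_{32}^*Y_{31}^*=\psi(y)_{13}.
\]
Thus $D=\sli_2(\psi(S))$ consists of fixed points. As $Y_{21}$ is a unitary multiplier of $A\otimes\K$, we get $A_1DA_1=A_1\sli_2(\bar\Delta_R(S))A_1=A_1S^\rr A_1$. The last assertion is clear from the formula for~$\psi$.
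\end{proof}

\begin{proposition}\label{prop:core}
Let $X\subseteq\Bd(\Li)$ be a separable subspace with $X^\beta=X=X^\hb$, and let $C=A\boxtimes X$.
\begin{enumerate}
\item There is a closed subspace $D\subseteq\Bd(\Hi\otimes\Li)$ with
\begin{equation}\label{eq:key}
 \Delta_R(C)=\Delta_A(A)_{13}\,D_{12}\,\Delta_A(A)_{13}.
\end{equation}
Moreover, $A_3\Delta_R(C)=C\otimes A=\Delta_R(C)A_3$ and $A_1\Delta_L(C)=A\otimes C$.
\item $X$ is the core of a weak Yetter--Drinfeld \Cst-algebra~$B$ if and only if $C$ is a nondegenerate \Cst-algebra. In that case $C=A\boxtimes B=\iota(B)A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:gens} and cancellation for~$\G$,
\[
 C^\rr=\sli_3\bigl(A_3\Delta_A(A)_{13}\,(\iota\otimes\id)\beta(X)\bigr)=A_1\iota(X^\beta)=C.
\]
Lemma~\ref{lem:basic} gives $C=A_1CA_1$. So $C=A_1DA_1$ with $D$ as in Lemma~\ref{lem:fixed}, and \eqref{eq:key} follows. Since $A_3$ commutes with~$D_{12}$, two applications of cancellation give $\Delta_R(C)A_3=(A_1DA_1)\otimes A=C\otimes A$, and likewise on the other side. The assertion on~$\Delta_L$ is immediate from~\eqref{eq:gens}.

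(2) Write $X^n$ for the $n$-fold product. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:powers}
 C^n=A_1\iota(X^n)=\iota(X^n)A_1.
\end{equation}
Suppose $X=B^\circ$. Then $X$ is self-adjoint and the spaces~$X^n$ span~$B$ densely. Hence $A_1\iota(B)=\iota(B)A_1$. So this space is a nondegenerate \Cst-algebra, and it equals $A_1\iota(B)A_1=A_1\iota(B^\hb)=C$.

Conversely, let $C$ be a nondegenerate \Cst-algebra. Then $X=\sli_1(C)$ is self-adjoint. Let $B=\Cst(X)$. By~\eqref{eq:powers}, $A_1\iota(B)=\iota(B)A_1=C$. Therefore $B$ is nondegenerate and $B^\hb=X$. It remains to prove $B^\beta\subseteq X$.

We have $X^2=\sli_1(C\K_1C)$. Let $D_0\subseteq\Bd(\Hi)\otimes1$ be the space that Lemma~\ref{lem:fixed} attaches to $S=\K_1$. By \eqref{eq:sliceR} and~(1),
\[
 (X^2)^\beta=\sli_1\bigl((C\K_1C)^\rr\bigr)=\sli_1\bigl(C(\K_1)^\rr C\bigr)=\sli_1(CD_0C).
\]
Being fixed by~$\Delta_R$, the elements of~$D_0$ commute with $\hat A\otimes1$. So they commute with~$\hat V$ and with~$\iota(X)$. Thus $CD_0C=A_1D_0\,\iota(X^2)A_1$, and $(X^2)^\beta\subseteq(X^2)^\hb\subseteq X$. Lemma~\ref{lem:basic} and induction now give $(X^{n+1})^\beta=((X^n)^\beta X)^\beta\subseteq(X^2)^\beta\subseteq X$.
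\end{proof}

By Lemma~\ref{lem:basic}, the proposition applies to the core of any weak Yetter--Drinfeld \Cst-algebra~$B$. So $\iota_A$ and~$\iota$ are morphisms into the \Cst-algebra $C=A\boxtimes B$, and $\Delta_L\in\Mor(C,A\otimes C)$ and $\Delta_R\in\Mor(C,C\otimes A)$ satisfy the Podle\'s condition.

\begin{remark}\label{rem:indep}
The algebra $A\boxtimes B$ does not depend on the choice of~$\W$. Let $\W'$ on $\Hi'\otimes\Hi'$ be another choice, leading to $\iota'$ and~$C'$. In the formula for~$\Delta_L$, represent the second leg on~$\Hi'$. The result maps $C$ isomorphically onto $\Delta_A(A)_{12}\,\iota'(B)_{23}$, which is also the image of~$C'$ under its own left action. This gives an isomorphism $C\cong C'$ that matches the copies of $A$ and of~$B$.
\end{remark}

Semi-regularity is used only through the following lemma. The argument is that of \cite[Section~5]{BSV}.

\begin{lemma}\label{lem:semi}
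Let $X,X'\subseteq\Bd(\Li)$ satisfy $X^\beta=X$ and $X'^\beta=X'$.
\begin{enumerate}
\item If $\G$ is semi-regular, then $XX'\subseteq(XX')^\beta$.
\item If $X'$ satisfies the Podle\'s condition $\beta(X')A_2=X'\otimes A$, then $XX'=(XX')^\beta$.
\item If $\G$ is regular, then $X$ satisfies the Podle\'s condition.
\end{enumerate}
The same holds for~$\hb$.
\end{lemma}

\begin{proof}
By \eqref{eq:betabar}, $\beta(X)=\sli_3(Y_{32}^*\bar\beta(X)_{13}Y_{32})$. For~(1), take $\W$ semi-regular and represent~$A$ by~$\bar\pi$ on the second leg as well. Then
\[
 (XX')^\beta=\sli_{23}\bigl(\bar\beta(X)_{13}\,\K_2Y_{32}\K_3\,\bar\beta(X')_{12}\bigr).
\]
The middle factor is the transpose of $\K_3\W_{32}\K_2$, so it contains $\K_2\K_3$. Hence $(XX')^\beta\supseteq X^\beta X'^\beta=XX'$. For~(2),
\[
 (XX')^\beta=\sli_2(\beta(X)\beta(X')A_2)=\sli_2(\beta(X)A_2)\,X'=XX'.
\]
For~(3), regularity gives $\K_3Y_{32}^*A_2=\K_3A_2$. Since $Y_{32}A_2\K_3=A_2\K_3$,
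\[
 \beta(X)A_2=\sli_3\bigl(\K_3Y_{32}^*A_2\,\bar\beta(X)_{13}\bigr)=X\otimes A.
\]
The statements for~$\hb$ are those for~$\beta$ applied to~$\hat\G$.
\end{proof}

\section{The monoidal category of weak Yetter--Drinfeld C*-algebras}
\label{sec:cat}

Let $B\subseteq\Bd(\Li)$ and $B'\subseteq\Bd(\Li')$ be weak Yetter--Drinfeld \Cst-algebras, and put $C=A\boxtimes B$ and $C'=A\boxtimes B'$. A map $B\to\Bd(\Li')$ is \emph{equivariant} if it commutes with all $\beta_\omega$ and~$\hb_\omega$.

\begin{definition}
An \emph{arrow} $B\to B'$ is an equivariant $^*$-homomorphism $f\colon B\to\Bd(\Li')$ with $\iota(f(B))\,C'=C'$.
\end{definition}

Every equivariant $f\in\Mor(B,B')$ is an arrow, because $C'=\iota(B')A_1$.

\begin{proposition}\label{prop:arrows}
For each arrow $f\colon B\to B'$ there is a unique $\tilde f\in\Mor(C,C')$ with $\tilde f\iota_A=\iota_A$ and $\tilde f\iota=\iota f$. It satisfies
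\begin{equation}\label{eq:entry}
 (\omega\otimes\id)\tilde f(y)=f((\omega\otimes\id)y)\qquad\text{for }y\in C,\ \omega\in\Bd(\Hi)_*.
\end{equation}
The map $f\mapsto\tilde f$ is a bijection onto the set of those $\phi\in\Mor(C,C')$ that satisfy $\phi\iota_A=\iota_A$ and intertwine both $\Delta_L$ and~$\Delta_R$.
\end{proposition}

\begin{proof}
Consider the operators~$y$ on $\Hi\otimes\Li$ with $\sli_1(y)\subseteq B$. They are the bounded infinite matrices over~$B$. Since $f$ is completely contractive, applying it to the entries defines a contraction~$\tilde f$ that satisfies~\eqref{eq:entry}. By that equation, $\tilde f$ is a $^*$-preserving $\Bd(\Hi)$-bimodule map, and $\tilde f\iota=\iota f$ because $f$ commutes with all~$\hb_\omega$. Hence $\tilde f(yy')=\tilde f(y)\tilde f(y')$ for $y=\iota_A(a)\iota(b)$ and $y'=\iota(b')\iota_A(a')$. Elements of either kind span~$C$ densely, so $\tilde f$ is a $^*$-homomorphism on~$C$. It is a morphism since $\tilde f(C)C'=A_1\iota(f(B))C'=C'$. By~\eqref{eq:gens} it intertwines~$\Delta_L$. It intertwines~$\Delta_R$ because the slices of $(\tilde f\otimes\id)\Delta_R(\iota(b))$ and $\Delta_R(\iota(f(b)))$ are $\iota(f(\beta_\omega(b)))$ and $\iota(\beta_\omega(f(b)))$.

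Conversely, let $\phi$ be as stated. In~\eqref{eq:sliceL}, $\W_{12}=(\id\otimes\iota_A)\W$ is a multiplier of $\K\otimes C$. Applying~$\phi$ to that equation with $y=\iota(b)$ gives
\[
 \phi(\iota(\hb_\omega(b)))=\iota\bigl((\omega\otimes\id)\phi(\iota(b))\bigr)\qquad\text{for }b\in B.
\]
So $\phi\iota$ maps~$B^\circ$, and hence~$B$, into $\iota(\Bd(\Li'))$. Put $f=\iota^{-1}\phi\iota$. The last equation says that $f$ commutes with~$\hb_\omega$. It commutes with~$\beta_\omega$ because $\phi$ intertwines~$\Delta_R$. Finally, $\iota f=\phi\iota\in\Mor(B,C')$. Thus $f$ is an arrow and $\tilde f=\phi$.
\end{proof}

We compose arrows by composing the morphisms~$\tilde f$. On equivariant morphisms this is the usual composition. By~\eqref{eq:entry}, the invertible arrows are exactly the equivariant $^*$-isomorphisms.

\begin{proposition}\label{prop:honest}
Suppose that $\G$ is semi-regular, or that $\hb$ satisfies the Podle\'s condition on~$B'$. Then $B'=B'^\circ$, and the arrows $B\to B'$ are exactly the equivariant elements of $\Mor(B,B')$.
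\end{proposition}

\begin{proof}
In the second case $B'=B'^\circ$ is clear. In the first, Lemma~\ref{lem:semi} gives $B'^\circ B'^\circ\subseteq(B'^\circ B'^\circ)^\hb\subseteq B'^\circ$, so again $B'=B'^\circ$.

Let $f$ be an arrow and let $X$ be the closure of $f(B^\circ)$. Then $X^\hb=X$, and Lemma~\ref{lem:semi} yields
\[
 XB'\subseteq(XB')^\hb=\sli_1(\iota(X)\,C')\subseteq\sli_1(C')=B'.
\]
Hence $f(B)\subseteq\Mult(B')$. Suppose that the closed right ideal $f(B)B'$ is proper. Then a state~$\mu$ of~$B'$ annihilates it, and the canonical extension of~$\mu$ to $\Mult(B')$ vanishes on~$f(B)$. Let $(e_n)$ be an approximate unit of~$C$, let $y\in C'$ with $0\le y\le1$, and let $\omega\in\Bd(\Hi)_*$ be positive. Then
\[
 0\le(\omega\otimes\id)\bigl(\tilde f(e_n)\,y\,\tilde f(e_n)\bigr)\le(\omega\otimes\id)\tilde f(e_n^2),
\]
and the last term lies in $f(B)$ by~\eqref{eq:entry}. The middle term converges in norm to $(\omega\otimes\id)y$. So $\mu$ vanishes on $\sli_1(C')=B'$, a contradiction.
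\end{proof}

\begin{theorem}\label{the:monoidal}
Let $\G$ be any \Cst-quantum group. The space $(j_1(B)j_2(B'))^\hb$ is the core of a weak Yetter--Drinfeld \Cst-algebra $B\boxtimes B'\subseteq\Bd(\Li\otimes\Li')$. The maps $j_1$ and~$j_2$ are arrows into $B\boxtimes B'$, and
\begin{equation}\label{eq:N}
 A\boxtimes(B\boxtimes B')=\tj_1(C)\,\tj_2(C').
\end{equation}
For arrows $f\colon B\to E$ and $f'\colon B'\to E'$ there is a unique arrow $f\boxtimes f'\colon B\boxtimes B'\to E\boxtimes E'$ with
\[
 (f\boxtimes f')j_1=j_1f,\qquad (f\boxtimes f')j_2=j_2f'.
\]
With this product the weak Yetter--Drinfeld \Cst-algebras form a monoidal category.
\end{theorem}

\begin{proof}
On $\Hi\otimes\Li\otimes\Li'$ put $\tj_1(y)=y_{12}$ and $\tj_2(y')=Z_{23}y'_{13}Z_{23}^*$. Then $\tj_k\iota_A=\iota_A$, and $\tj_k\iota=\iota j_k$ because $j_k$ is equivariant. Let $N=\tj_1(C)\tj_2(C')$.

\emph{Step 1: $N$ is a \Cst-algebra.} As in \cite{MRW16,Ro}, consider the injective $^*$-homomorphism
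\[
 \Psi(z)=\W_{13}U_{23}\hat V'^{*}_{34}\;z_{124}\;\hat V'_{34}U_{23}^*\W_{13}^*
\]
from $\Bd(\Hi\otimes\Li\otimes\Li')$ to $\Bd(\Hi\otimes\Li\otimes\Hi\otimes\Li')$. It satisfies
\begin{equation}\label{eq:Psi}
 \Psi\tj_1(y)=\Delta_R(y)_{123},\qquad \Psi\tj_2(y')=\Delta_L(y')_{134}.
\end{equation}
The first equation is obvious. The second follows from $U_{23}\hat V'^{*}_{34}Z_{24}=\hat V'^{*}_{34}U_{23}$, which is~\eqref{eq:Z}.

Let $\mathcal A=\Delta_A(A)_{13}$ and $\mathcal B=\iota(B')_{34}$. Then $\Psi\tj_2(C')=\mathcal A\mathcal B=\mathcal B\mathcal A$, while $\Psi\tj_1(C)=\mathcal AD_{12}\mathcal A$ by~\eqref{eq:key}. The spaces $D_{12}$ and~$\mathcal B$ act on disjoint legs. Therefore
\[
 \Psi(\tj_1(C)\tj_2(C'))=\mathcal AD_{12}\mathcal A\mathcal B=\mathcal B\mathcal AD_{12}\mathcal A=\Psi(\tj_2(C')\tj_1(C)).
\]
So $N$ is a nondegenerate \Cst-algebra, and $\tj_1$, $\tj_2$ are morphisms into~$N$.

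\emph{Step 2: the object $B\boxtimes B'$.} Let $X=(j_1(B)j_2(B'))^\hb$. As $A_1$ commutes as a set with $\iota j_1(B)$ and with $\iota j_2(B')$, we have $N=A_1\iota(j_1(B)j_2(B'))A_1$. Lemma~\ref{lem:basic} gives $N=A\boxtimes X$ and $X=X^\hb=\sli_1(N)$.

We also have $N=C_{12}\,\iota j_2(B'^\circ)$. On $\Hi\otimes\Li\otimes\Li'\otimes\Hi$, Proposition~\ref{prop:core}(1) and~\eqref{eq:gens} give
\[
 N^\rr=\sli_4\bigl(A_4\Delta_R(C)_{124}\,(\iota\otimes\id)\beta(j_2(B'^\circ))\bigr)
 =C_{12}\,\iota\bigl(j_2(B'^\circ)^\beta\bigr)=N.
\]
Hence $X^\beta=X$ by~\eqref{eq:sliceR}. By Proposition~\ref{prop:core}(2), $X$ is the core of a weak Yetter--Drinfeld \Cst-algebra $B\boxtimes B'$ that satisfies~\eqref{eq:N}. By Step~1, $j_1$ and~$j_2$ are arrows.

\emph{Step 3: arrows.} Let $N'=A\boxtimes(E\boxtimes E')$. By~\eqref{eq:Psi}, $\Psi$ restricts to an element of $\Mor(N,C\otimes C')$. Since $\tilde f$ and~$\tilde f'$ fix~$A$ and intertwine the actions,
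\[
 (\tilde f\otimes\tilde f')\Psi\tj_1=\Psi\tj_1\tilde f,\qquad
 (\tilde f\otimes\tilde f')\Psi\tj_2=\Psi\tj_2\tilde f'.
\]
Both $\tj_1\tilde f$ and $\tj_2\tilde f'$ are morphisms into~$N'$. Hence $\phi=\Psi^{-1}(\tilde f\otimes\tilde f')\Psi$ is an element of $\Mor(N,N')$ with $\phi\tj_1=\tj_1\tilde f$ and $\phi\tj_2=\tj_2\tilde f'$. By~\eqref{eq:N}, these two equations determine~$\phi$ and show that it fixes~$A$ and intertwines $\Delta_L$ and~$\Delta_R$. So it comes from a unique arrow $f\boxtimes f'$, and
\begin{equation}\label{eq:natural}
 \Psi\circ\widetilde{f\boxtimes f'}=(\tilde f\otimes\tilde f')\circ\Psi.
\end{equation}

\emph{Step 4: associativity.} By~\eqref{eq:N}, the crossed products of $(B\boxtimes B')\boxtimes B''$ and $B\boxtimes(B'\boxtimes B'')$ both equal $\tj_1(C)\tj_2(C')\tj_3(C'')$. Slicing shows that the two algebras have the same core, so they coincide. The unit object is~$\mathbb C$. Arrows out of a tensor product are determined by their composites with the~$j_k$. Hence $\boxtimes$ is functorial, and associative on arrows.
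\end{proof}

Consider Yetter--Drinfeld \Cst-algebras in the usual sense, represented faithfully and covariantly on Yetter--Drinfeld Hilbert spaces. For them $j_1(B)j_2(B')$ is the braided tensor product of \cite{NV,MRW16}, and it equals our $B\boxtimes B'$ by Lemma~\ref{lem:semi}(2). By Proposition~\ref{prop:honest} they form a full monoidal subcategory. If $\G$ is regular, this is the whole category by Lemma~\ref{lem:semi}(3).

\section{The main results}
\label{sec:main}

\begin{theorem}\label{the:main}
Let $\F\in\Un(\Li\otimes\Li)$ be a manageable braided multiplicative unitary over an arbitrary \Cst-quantum group~$\G$. Let $B$ be the \Cst-algebra generated by $\sli_1(\F)$, and let $\Delta_B(b)=\F(b\otimes1)\F^*$.
\begin{enumerate}
\item $B$ is a weak Yetter--Drinfeld \Cst-algebra with core $\sli_1(\F)$.
\item $(\id\otimes\iota)\F\in\Un(\K(\Li)\otimes(A\boxtimes B))$.
\item $\Delta_B$ is an arrow $B\to B\boxtimes B$, and it is the only one with
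\begin{equation}\label{eq:char}
 (\id\otimes\Delta_B)\F=(\id\otimes j_1)(\F)\,(\id\otimes j_2)(\F),
\end{equation}
the left-hand side being defined slice by slice. It is coassociative, $(\Delta_B\boxtimes\id)\Delta_B=(\id\boxtimes\Delta_B)\Delta_B$, and has the cancellation property
\begin{equation}\label{eq:cancel}
 (j_1(B)\Delta_B(B))^\hb=(B\boxtimes B)^\circ=(\Delta_B(B)j_2(B))^\hb.
\end{equation}
\item If $\G$ is semi-regular, then $B=\sli_1(\F)$ and $B\boxtimes B=(B\boxtimes B)^\circ$. The maps $j_1$, $j_2$ and~$\Delta_B$ belong to $\Mor(B,B\boxtimes B)$, and coassociativity holds in $\Mor(B,B\boxtimes B\boxtimes B)$. The spaces $j_1(B)\Delta_B(B)$ and $\Delta_B(B)j_2(B)$ are contained in $B\boxtimes B$.
\item \textup{(Roy~\cite{Ro})} If $\G$ is regular, then in addition $\beta$ and~$\hb$ satisfy the Podle\'s condition on~$B$, $\F\in\Un(\K(\Li)\otimes B)$, and $j_1(B)\Delta_B(B)=B\boxtimes B=\Delta_B(B)j_2(B)$.
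\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=\sli_1(\F)$, $C=A\boxtimes X$ and $G=(\id\otimes\iota)\F$. The unitary of Theorem~\ref{the:MRW} is $\W^C=\W_{13}U_{23}G_{234}$.

\textbf{Part (1).} The invariance of~$\F$ can be written as
\begin{equation}\label{eq:inv}
 (\id\otimes\beta)\F=U_{13}^*\F_{12}U_{13},\qquad
 (\id\otimes\hb)\F=V_{13}^*\F_{12}V_{13}.
\end{equation}
Slicing the first and third legs gives $X^\beta=X=X^\hb$. Since $U$ is a multiplier of $\K\otimes A$,
\[
 \sli_{12}(\W^C)=\sli_2(\K_2A_3U_{23}G_{234})=\sli_2(A_3G_{234})=C.
\]
As $\W^C$ is manageable, $C$ is a nondegenerate \Cst-algebra. The space~$X$ is separable, so Proposition~\ref{prop:core}(2) proves~(1) and gives $C=A\boxtimes B$.

\textbf{Part (2).} Both $\W^C$ and $\mathbb P=\W_{13}U_{23}$ are unitary multipliers of $\K(\Hi\otimes\Li)\otimes C$. Hence so is $\mathbb P^*\W^C=1\otimes G$.

\textbf{Part (3).} The map~$\Delta_B$ is equivariant, because $j_1$ is equivariant and $\F$ is invariant. Hence the $^*$-homomorphism $\tilde\Delta_B(y)=\F_{23}y_{12}\F_{23}^*$ satisfies $\tilde\Delta_B\iota_A=\iota_A$ and $\tilde\Delta_B\iota=\iota\Delta_B$. Equation~\eqref{eq:char} is~\eqref{eq:pentagon}. It prescribes $\Delta_B$ on the generating subspace~$X$, which gives uniqueness. Applying $\id\otimes\iota$ to it, we get
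\begin{equation}\label{eq:G}
 (\id\otimes\tilde\Delta_B)G=G^{(1)}G^{(2)},\qquad G^{(k)}=(\id\otimes\tj_k)G.
\end{equation}
By~(2), $G^{(k)}$ is a unitary multiplier of $\K\otimes\tj_k(C)$. Let $N=A\boxtimes(B\boxtimes B)$. Using $C=A_1\iota(X)=\iota(X)A_1$ and~\eqref{eq:N}, we compute
\begin{align*}
 \tj_1(C)\tilde\Delta_B(C)&=\sli_1\bigl((\K\otimes\tj_1(C))\,G^{(1)}G^{(2)}\bigr)=\tj_1(C)\,\iota j_2(X)=N,\\
 \tilde\Delta_B(C)\tj_2(C)&=\sli_1\bigl(G^{(1)}G^{(2)}\,(\K\otimes\tj_2(C))\bigr)=\iota j_1(X)\,\tj_2(C)=N.
\end{align*}
The second line implies $\iota(\Delta_B(B))N=N$, so $\Delta_B$ is an arrow. The two left-hand sides are $A\boxtimes(j_1(B)\Delta_B(B))$ and $A\boxtimes(\Delta_B(B)j_2(B))$. Slicing them gives~\eqref{eq:cancel}.

By~\eqref{eq:G}, the morphisms attached to $(\Delta_B\boxtimes\id)\Delta_B$ and to $(\id\boxtimes\Delta_B)\Delta_B$ both send $G$ to $G^{(1)}G^{(2)}G^{(3)}$. So the two arrows agree on~$X$, and hence on~$B$.

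\textbf{Part (4).} The last assertion follows from Lemma~\ref{lem:semi}(1) and~\eqref{eq:cancel}. The others follow from Proposition~\ref{prop:honest}.

\textbf{Part (5).} Parts (3) and~(2) of Lemma~\ref{lem:semi} give the Podle\'s conditions and remove~$\hb$ from~\eqref{eq:cancel}. Now $\K_1C=\K_1\iota(B)=\K\otimes B$, so the inclusion of~$C$ is a morphism into $\K(\Hi)\otimes B$. By (2) and~\eqref{eq:inv}, $V_{12}^*\F_{13}V_{12}=G$ is a multiplier of $\K(\Li\otimes\Hi)\otimes B$. Hence $\F\in\Un(\K(\Li)\otimes B)$.
\end{proof}

\begin{definition}
A \emph{braided \Cst-quantum group} over~$\G$ is a pair $(B,\Delta_B)$ obtained as in Theorem~\ref{the:main}. A \emph{homomorphism} between two such pairs is an arrow $f\colon B\to B'$ with $(f\boxtimes f)\Delta_B=\Delta_{B'}f$.
\end{definition}

For regular~$\G$, these objects and their isomorphisms are those of~\cite{Ro}.

\subsection{Duals}

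By \cite[Propositions 3.4 and~3.6]{MRW17}, $\widehat\F=c^*\F^*c$ is a manageable braided multiplicative unitary over~$\hat\G$, with the roles of $U$ and~$V$ exchanged, and its dual is~$\F$. So Theorem~\ref{the:main} gives the following.

\begin{corollary}
For every~$\G$, the unitary~$\widehat\F$ generates a braided \Cst-quantum group over~$\hat\G$, and repeating the construction returns $(B,\Delta_B)$. If $\G$ is semi-regular, then Theorem~\textup{\ref{the:main}(4)} applies to both.
\end{corollary}

\subsection{The bosonization}

\begin{proposition}\label{prop:boson}
Let $(B,\Delta_B)$ be generated by~$\F$. Put $C=A\boxtimes B$ and $\Delta_C=\Psi\circ\tilde\Delta_B$. Then $(C,\Delta_C)$ is the \Cst-quantum group generated by~$\W^C$, and the maps $\iota_A$, $\Delta_L$, $\Delta_R$ of Section~\textup{\ref{sec:crossed}} are those attached to the projection~$\mathbb P$.
\end{proposition}

\begin{proof}
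We have seen that $C=\sli_{12}(\W^C)$. Since $\hat V_{34}$ commutes with~$y_{12}$, we have $\Psi(\F_{23}y_{12}\F_{23}^*)=\W^Cy_{12}(\W^C)^*$ for $y\in C$.

Let $\chi=\W_{13}U_{23}\in\Un(\K(\Hi\otimes\Li)\otimes A)$, so that $\mathbb P=(\id\otimes\iota_A)\chi$. Now count $\Hi\otimes\Li$ as one leg and write $\W^C=\mathbb PG$. By~\eqref{eq:gens}, $\id\otimes\Delta_L$ sends $\mathbb P$ to $\chi_{12}\mathbb P_{13}$ and $G$ to~$G_{13}$. By \eqref{eq:gens} and~\eqref{eq:inv}, $\id\otimes\Delta_R$ sends $\mathbb P$ to $\mathbb P_{12}\chi_{13}$ and $G$ to $\chi_{13}^*G_{12}\chi_{13}$. Here we use that the factor~$\W$ of~$\chi_{13}$ commutes with~$G_{12}$. This proves~\eqref{eq:chi}.
\end{proof}

We call $(C,\Delta_C,\iota_A,\Delta_L)$ the \emph{bosonization} of $(B,\Delta_B)$. By Remark~\ref{rem:indep}, \eqref{eq:gens} and~\eqref{eq:Psi}, it does not depend on the choice of~$\W$.

\begin{theorem}\label{the:equiv}
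Let $\G$ be any \Cst-quantum group. Bosonization, together with $f\mapsto\tilde f$, is an equivalence from the category of braided \Cst-quantum groups over~$\G$ to the category of \Cst-quantum groups with a projection onto~$\G$. In particular, it is a bijection on isomorphism classes.
\end{theorem}

\begin{proof}
Every \Cst-quantum group with a projection onto~$\G$ is isomorphic to a bosonization, by Theorem~\ref{the:MRW} and Proposition~\ref{prop:boson}. For an arrow $f\colon B\to B'$, equation~\eqref{eq:natural} gives
\[
 (\tilde f\otimes\tilde f)\Delta_C=\Psi\circ\widetilde{f\boxtimes f}\circ\tilde\Delta_B,\qquad
 \Delta_{C'}\tilde f=\Psi\circ\tilde\Delta_{B'}\circ\tilde f.
\]
As $\Psi$ is injective, $f$ is a homomorphism if and only if $\tilde f$ is one.

By Proposition~\ref{prop:arrows}, it remains to show that every homomorphism~$\phi$ between bosonizations intertwines the right actions. By~\eqref{eq:LR},
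\[
 (\Delta_R\phi\otimes\phi)\Delta_C=(\phi\otimes\Delta_L\phi)\Delta_C
 =(\phi\otimes\id\otimes\phi)(\id\otimes\Delta_L)\Delta_C
 =((\phi\otimes\id)\Delta_R\otimes\phi)\Delta_C.
\]
Multiply by $1\otimes1\otimes\phi(C)$ and use $\Delta_C(C)(1\otimes C)=C\otimes C$. This gives $\Delta_R\phi=(\phi\otimes\id)\Delta_R$.
\end{proof}

\section{Examples}
\label{sec:ex}

Theorem~\ref{the:main}(4) applies, for instance, over the quantum $\mathrm E(2)$ group and its dual~\cite{Ba}, and over all bicrossed products of Lie groups~\cite{BSV}. We now show that the hypotheses in parts (4) and~(5) cannot be dropped.

\subsection{A twisted product}

Let $\G$ be a locally compact quantum group in the sense of~\cite{KV}, and let $\W$ be its right regular representation. Assume that $A$ has a bounded counit~$\varepsilon$ and that $\G$ is \emph{quasitriangular}. This means that there is $R\in\Un(A\otimes A)$ with
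\begin{equation}\label{eq:R}
\begin{gathered}
 (\Delta_A\otimes\id)R=R_{23}R_{13},\qquad
 (\id\otimes\Delta_A)R=R_{12}R_{13},\\
 R\,\sigma(\Delta_A(a))\,R^*=\Delta_A(a)\qquad\text{for }a\in A.
\end{gathered}
\end{equation}
The following construction is modelled on Majid's transmutation~\cite{Ma95}. We apply it to a wreath product in order to put the regular and the trivial representation into one matrix block. For actions, the idea of combining these two representations goes back to \cite[Proposition~5.7]{BSV}.

Let $E=(A\otimes A)\rtimes\mathbb Z/2$, where the generator~$s$ acts by the flip. Give $A\otimes A$ the comultiplication of $\G\times\G$, and put $\Delta_E(s)=s\otimes s$. Then $(E,\Delta_E)$ is a \Cst-quantum group: it is the bosonization of $\G\times\G$ over $\Cst(\mathbb Z/2)$, with $U$ trivial and $V$ given by the flip. The map $\kappa(a)=a\otimes1$ is a Hopf $^*$-homomorphism in $\Mor(A,E)$, so $T=(\kappa\otimes\id)R\in\Un(E\otimes A)$ is a bicharacter.

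For any two \Cst-quantum groups and any such bicharacter,
\[
 C=A\otimes E,\qquad
 \Delta_C(a\otimes x)=T_{23}\,\Delta_A(a)_{13}\Delta_E(x)_{24}\,T_{23}^*
\]
is a \Cst-quantum group. This is the generalised codouble of \cite[Sections 4 and~5]{Ro15}, which requires no regularity; compare \cite[Section~8]{BV}. Put
\[
 i=(\id\otimes\kappa)\Delta_A,\qquad \Delta_L=\Delta_A\otimes\id_E.
\]
The last equation in~\eqref{eq:R}, applied to the two middle legs, gives $\Delta_Ci=(i\otimes i)\Delta_A$. The equations~\eqref{eq:proj} follow from coassociativity, because $T_{23}$ does not act on the first leg. So we have a \Cst-quantum group with a projection onto~$\G$. By Theorem~\ref{the:equiv}, we may identify it with the bosonization of a pair $(B,\Delta_B)$ generated by a manageable braided multiplicative unitary~$\F$ over~$\G$.

\begin{theorem}\label{the:sharp}
For this~$\F$ the following hold.
\begin{enumerate}
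\item $\sli_1(\F)$ is closed under multiplication if and only if $\W$ is semi-regular.
\item The three conditions ``$\G$ is regular'', ``$\F\in\Un(\K(\Li)\otimes B)$'' and ``$\hb(B)\subseteq\Mult(B\otimes\hat A)$'' are equivalent.
\end{enumerate}
\end{theorem}

We begin with a lemma. For $x\in\Bd(\Hi)$ and $S\subseteq\Bd(\Hi)$ put $\varphi(x)=\W^*(1\otimes x)\W$ and $S^\flat=\sli_1(\varphi(S))$. Let $\mathcal S=\K^\flat$. Let $\mathcal T=\mathcal C(\W^*)$, the closed span of the operators $(\langle\xi|\otimes1)\W^*(1\otimes|\eta\rangle)$. Then $\mathcal S=\mathcal T\mathcal T^*$.

\begin{lemma}\label{lem:S}
$\mathcal S$ is an irreducible \Cst-algebra which is anti-unitarily conjugate to $\mathcal C(\W)$. Moreover, $A\mathcal S=\K$ and $A^\flat\mathcal S=\mathcal S$.
\end{lemma}

\begin{proof}
Let $J$ and~$\hat J$ be the modular conjugations of $\G$ and~$\hat\G$. From \cite[Proposition~2.6]{BSV} and its proof we take the following facts: $(J\otimes\hat J)\W(J\otimes\hat J)=\W^*$, $J\hat AJ=\hat A$, and $\mathcal C(\W)$ is a \Cst-algebra with $J\hat J\,\mathcal C(\W)\,\hat JJ=\hat AA$. They give $\mathcal T=\hat J\,\mathcal C(\W)\,J$, and then
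\[
 \mathcal S=\hat J\,\mathcal C(\W)\,\hat J=J(\hat AA)J=(JAJ)\hat A.
\]
This algebra is irreducible, since $A$ and~$\hat A$ together generate $\Bd(\Hi)$.

The operator~$\W$ commutes with $1\otimes JAJ$, and $\varphi(\hat A)\K_1=\K\otimes\hat A$ by cancellation for~$\hat\G$. Hence $\varphi(\mathcal S)\K_1=\K\otimes\mathcal S$. Now
\begin{align*}
 A\mathcal S&=\sli_1(\K_1A_2\W^*\K_2\W)=\sli_1(\K_1\K_2\W)=\K,\\
 A^\flat\mathcal S&=\sli_1(\varphi(A)\K_1\mathcal S_2)=\sli_1(\varphi(A\mathcal S))=\K^\flat=\mathcal S.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:sharp}}]
We first locate the core in $\Mult(C)$. Let $\W^\kappa=(\id\otimes\kappa)\W$ and $\W^i=(\id\otimes i)\W=\W_{12}\W^\kappa_{13}$. By~\eqref{eq:sliceL}, $\iota(B^\circ)=\sli_1(\W^{i*}\Delta_L(C)\W^i)$. We have $\Delta_L(C)=\W_{12}A_1\W_{12}^*E_3$, and cancellation gives $A\otimes E=\W^\kappa A_1\W^{\kappa*}E_2$. Hence
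\[
 \W^{i*}\Delta_L(C)\W^i=\W^{\kappa*}_{13}A_1E_3\W^\kappa_{13}=A_1\W^{\kappa*}_{13}E_3\W^\kappa_{13},
\]
and therefore
\[
 \iota(B^\circ)=1\otimes E^\flat,\qquad\text{where }E^\flat=\sli_1(\W^{\kappa*}E_2\W^\kappa)\subseteq\Mult(E).
\]

Represent~$E$ on $\Hi\oplus\Hi$ by
\[
 \Pi(a\otimes b)=\begin{pmatrix}\varepsilon(b)a&0\\0&\varepsilon(a)b\end{pmatrix},\qquad
 \Pi(s)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\Pi(E)\subseteq\mathbb M_2(A)$ is the sum of its diagonal and off-diagonal parts, and each single entry takes every value in~$A$. Since $(\id\otimes\Pi)\W^\kappa=\W\oplus1$, the map $x\mapsto\W^{\kappa*}(1\otimes x)\W^\kappa$ becomes
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}t&u\\v&w\end{pmatrix}\longmapsto
 \begin{pmatrix}\varphi(t)&\W^*(1\otimes u)\\(1\otimes v)\W&1\otimes w\end{pmatrix}.
\end{equation}
We read off two facts about $M=\Pi(E^\flat)$.
\begin{itemize}
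\item[(a)] The $(1,1)$-entries of elements of~$M$ lie in~$A^\flat$, and those of the diagonal elements are dense in~$A^\flat$.
\item[(b)] The $(1,2)$-entries of the off-diagonal elements of~$M$ are dense in~$A$, and so are their $(2,1)$-entries.
\end{itemize}

\textbf{Part (1).} One direction is Theorem~\ref{the:main}(4). Conversely, suppose that $B^\circ=\sli_1(\F)$ is an algebra. Then so is~$M$. Multiply two off-diagonal elements and look at the $(1,1)$-entry. By (a) and~(b), $A=AA\subseteq A^\flat$. Lemma~\ref{lem:S} gives
\[
 \K=A\mathcal S\subseteq A^\flat\mathcal S=\mathcal S,
\]
so $\K\subseteq\mathcal C(\W)$.

\textbf{Part (2).} The first condition implies the second by Theorem~\ref{the:main}(5). The second implies the third, by slicing the first leg in~\eqref{eq:inv}.

Assume the third. For $b\in B$, the operator $\W^{i*}(1\otimes\iota(b))\W^i=(\id\otimes\iota)\sigma\hb(b)$ is then a multiplier of $\K\otimes\iota(B)$. So
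\[
 \W^{\kappa*}(1\otimes x)\W^\kappa\,(k\otimes y)\in\K\otimes\Mult(E)\qquad\text{for }x,y\in E^\flat,\ k\in\K.
\]
Apply $\id\otimes\Pi$, with $\Pi(x)$ off-diagonal and $\Pi(y)$ diagonal, and take the $(2,1)$-entry. By \eqref{eq:matrix}, (a) and~(b),
\[
 A_2\W\,(\K\otimes A^\flat)\subseteq\K\otimes\Bd(\Hi).
\]
Multiply by $\K_2$ on the left and by $\mathcal S_2$ on the right. Since $A^\flat\mathcal S=\mathcal S$, we get $\K_2\W(\K\otimes\mathcal S)\subseteq\K\otimes\K$. Hence $(1\otimes\langle\eta|)\W(|\xi\rangle\otimes1)\,\mathcal S$ consists of compact operators for all $\xi,\eta$, that is, $\mathcal T^*\mathcal S\subseteq\K$. Therefore $\mathcal S=\mathcal T\mathcal T^*\mathcal S\subseteq\K$. As $\mathcal S$ is irreducible, $\mathcal S=\K$, and $\G$ is regular.
\end{proof}

\subsection{The quantum $ax+b$ groups}

Let $\mathcal R$ be a second countable, locally compact, commutative unital ring whose non-invertible elements form a null set. The subgroups $\{(a,0)\}$ and $\{(a,a-1)\}$ of $\mathcal R^\times\ltimes\mathcal R$ form a matched pair. Let $\G_{\mathcal R}$ be their bicrossed product \cite[Section~4]{BSV}. Both subgroups are abelian, so the universal and reduced \Cst-algebras of~$\G_{\mathcal R}$ agree \cite[Propositions 3.6 and~3.7]{BSV}. Hence the counit is bounded.

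Bieliavsky, Gayral, Neshveyev and Tuset \cite[Theorem~4.1 and Corollary~4.2]{BGNT} proved that $\G_{\mathcal R}$ is self-dual and isomorphic to a twisted group von Neumann algebra. Namely, the cocommutative comultiplication~$\Delta_0$ for the group $\mathcal R^\times\ltimes\widehat{\mathcal R}$ is replaced by $\Omega\Delta_0(\cdot)\Omega^*$ for a dual unitary $2$-cocycle~$\Omega$. By the cocycle identity, $R=\Omega\Omega_{21}^*$ satisfies~\eqref{eq:R}. Being a bicharacter, it lies in $\Un(A\otimes A)$ by \cite[Lemma~3.2]{MRW12}. So Theorem~\ref{the:sharp} applies to~$\G_{\mathcal R}$.

By \cite[Theorem~3.11 and Section~4]{BSV}, $\G_{\mathbb R}$ is semi-regular and not regular. Let $\mathbb A$ be the restricted product of the fields~$\mathbb Q_p$ over an infinite set of primes with $\sum1/p<\infty$. By the same results, $\G_{\mathbb A}$ is defined and is not semi-regular.

\begin{corollary}
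There is a manageable braided multiplicative unitary over~$\G_{\mathbb A}$ for which the closed span of the slices is not an algebra. There is one over the semi-regular quantum group~$\G_{\mathbb R}$ for which $\F\notin\Mult(\K(\Li)\otimes B)$ and $\hb(B)\not\subseteq\Mult(B\otimes\hat A)$.
\end{corollary}

Thus Theorem~\ref{the:main} has to use the generated \Cst-algebra in general, and it has to use weak actions already in the semi-regular case.

\end{document}
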